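# The optimal fluctuation exponent in the discrete isocapacitary inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cicalese, Kreutz and Mansoor proved that an $N$-point subset of $\mathbb Z^d$ of least capacity differs from a lattice ball in $O(N^{1-1/(2d)})$ points. We improve this to $O(N^{1-1/d}\log N)$ and prove that the exponent $1-1/d$ is optimal. The upper bound is a special case of a stability inequality for arbitrary sets, which has no perimeter term. Both results hold for absolute and for relative capacity.

## 1. Results

Let $d\ge3$, $\omega_d=|B_1|$ and $r_n=(n/\omega_d)^{1/d}$. For functions on $\mathbb Z^d$ put
$$D_jf=f(\cdot+e_j)-f,\qquad |Df|=\sum_j|D_jf|,\qquad E(f,g)=\sum_{x,j}D_jf\,D_jg,$$
and $E(f)=E(f,f)$, $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. Given $N$, we work in a domain $\Lambda\subset\mathbb Z^d$ of one of two kinds.

* **Absolute case:** $\Lambda=\mathbb Z^d$ and $L=\infty$.
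* **Relative case:** $L=S_0r_N$ with $S_0>1$ fixed, $B_{L-2}\cap\mathbb Z^d\subset\Lambda\subset B_L$, and $\Lambda$ meets every coordinate line in a possibly empty interval symmetric about $0$. This includes the domain of [1], which consists of the lattice points of $B_L$ whose neighbours all lie in $B_L$.

For finite $X\subset\Lambda$, let $\operatorname{Cap}(X)$ be the infimum of $E(u)$ over functions $u$ with finite support in $\Lambda$ and $u\ge1$ on $X$. Let $P(X)$ be the number of edges leaving $X$. Set
$$m(n)=\inf_{\#X=n}\operatorname{Cap}(X),\qquad \mathbf B(z)=B_{r_N}(z)\cap\mathbb Z^d .$$
For $\#X=N$ define the deficit and the distance from a ball by
$$\alpha(X)=N^{\frac{2-d}d}\big(\operatorname{Cap}(X)-m(N)\big),\qquad \mathcal A(X)=\min_{z\in\mathbb Z^d}\#(X\triangle\mathbf B(z)).$$
In the relative case only $z=0$ is allowed.

### Previous results

The best bound I know of is that of Cicalese, Kreutz and Mansoor [1, Theorem 4.1]:
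$$\mathcal A(X)\le CN\Big(\alpha(X)^{1/2}+N^{-\frac1{2d}}\big(N^{\frac{1-d}d}P(X)\big)^{1/2}\Big).$$
Together with their perimeter estimate, it gives $\mathcal A(X)\le CN^{1-1/(2d)}$ for minimizers. The method goes back to Cicalese and Leonardi [2], and gives the same exponent for the lattice Faber–Krahn problem [3]. Feldman [4] obtained that exponent, up to logarithms, for eigenvalue optimizers in periodic media, and left open whether exact minimizers do better.

### New results

Constants depend only on $d$ and, in the relative case, on $S_0$.

**Theorem 1.** For every $N\ge2$ and every $X\subset\Lambda$ with $\#X=N$,
$$\mathcal A(X)\le CN\big(\alpha(X)^{1/2}+N^{-1/d}\log N\big).$$
In particular, any two minimizers differ in at most $CN^{1-1/d}\log N$ points, after a lattice translation in the absolute case.

**Theorem 2.** For all sufficiently large $N$, every minimizer $X$ with $N$ points and every $x^*\in\mathbb R^d$ (with $x^*=0$ in the relative case) satisfy
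$$\#(X\triangle\mathbf B(x^*))> r_N^{d-1}(\log r_N)^{-2d-4}.$$

Thus **every minimizer satisfies $\mathcal A(X)=N^{1-1/d+o(1)}$**. I do not determine the exact power of the logarithm. Theorem 2 concerns the distance to balls, not the distance between two minimizers.

### Method and external inputs

Let $\varepsilon\asymp N^{-1/d}$. Comparing discrete and continuum energies costs $O(\varepsilon)$, and quadratic stability then gives only $\varepsilon^{1/2}$. We compare Euler–Lagrange equations instead. Translating part of a set by a lattice vector preserves its microscopic structure, and yields the inner-variation equation of the Bernoulli problem with error $\varepsilon\log(1/\varepsilon)$. A duality argument, in the spirit of Aubin and Nitsche, turns this into Theorem 1. For Theorem 2 we show that the terraces near the pole of a lattice ball violate the same equation.

We use the sharp isocapacitary inequality of De Philippis, Marini and Mukoseeva [5]. For open $U\subset\mathbb R^d$ with $|U|=\omega_d$, the Newtonian capacity satisfies
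$$\operatorname{cap}(U)-\operatorname{cap}(B_1)\ge c\inf_z|U\triangle B_1(z)|^2.\tag{1.1}$$

We also use the following standard facts of discrete potential theory [6, Chapters 1–2].

* The potential $u_X$ takes values in $[0,1]$, equals $1$ on $X$, vanishes off $\Lambda$ and at infinity, and is harmonic in $\Lambda\setminus X$. Moreover $\operatorname{Cap}(X)=E(u_X)=-\sum_X\Delta u_X$.
* A harmonic function bounded by $1$ in a ball of radius $t$ has differences $O(1/t)$ at the centre.
* The lattice Green function is $a_d|x|^{2-d}+O(|x|^{1-d})$ with $a_d>0$.

## 2. Regularization

We may assume that $N$ is large. Let $\mathcal N=\{n:|n-N|\le c_0N\}$, with $c_0\le 1/2$ so small that $L/r_n$ stays bounded away from $1$. For $n\in\mathcal N$ put
$$R=r_n,\quad \varepsilon=\frac1R,\quad \ell=\log R,\quad S=\frac{L+\sqrt d}R,\quad b=\frac{d-2}{1-S^{2-d}}.$$
The continuum capacity of $B_R$ relative to $B_{L+\sqrt d}$ is $m_0(n)=d\omega_d\,bR^{d-2}$. It satisfies
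$$m_0'(n)=(b/R)^2,\qquad |m_0''(n)|\le CR^{-d-2}.\tag{2.1}$$

Call a set *centred* if it meets each coordinate line in an initial segment of the sequence $0,1,-1,2,-2,\dots$

**Lemma 3.** The infimum $m(n)$ is attained by a centred set. For $n\in\mathcal N$,
$$m(n)\le m_0(n)+CR^{d-3},\qquad 0\le m(n)-m(n-1)\le CR^{-2}.$$

*Proof.* We use polarization. Reflect in a hyperplane $x_i=t$, $t\in\frac12\mathbb Z$, and put the larger of each pair of reflected values on the side containing $o=(\frac14,\dots,\frac14)$. This does not increase $E$ and keeps supports in $\Lambda$, so it does not increase capacity. If it changes $X$, it strictly decreases $\sum_X|x-o|^2\in\frac1{16}\mathbb N$. Finitely many polarizations therefore produce a centred set. There are only finitely many centred sets with $n$ points, so the infimum is attained.

Let $\phi$ be the continuum potential of $B_{R+2\sqrt d}$ relative to $B_{L-2-\sqrt d}$. For $s\in[0,1]^d$, the function $\phi(\cdot+s)$ equals $1$ at $n$ or more lattice points and vanishes off $\Lambda$. By Jensen's inequality, the average over $s$ of its energy is at most $\int|\nabla\phi|^2\le m_0(n)+CR^{d-3}$.

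Finally, let $Z$ be a minimizer with $n-1$ points. Its capacity is the sum of $1-u_Z(y)$ over its boundary edges $xy$, $y\notin Z$. There are at least $cR^{d-1}$ such edges, so some $y\notin Z$ has $1-u_Z(y)\le C/R$. This $y$ lies in $\Lambda$, and raising $u_Z(y)$ to $1$ costs $2d(1-u_Z(y))^2\le CR^{-2}$. ∎

Put $\mathcal D(Z)=N^{2/d}(\operatorname{Cap}(Z)-m(\#Z))$. For $0\le\kappa\le1$, call $Y\subset\Lambda$ *$\kappa$-minimal* if $n=\#Y\in\mathcal N$ and
$$\mathcal D(Y)\le\mathcal D(Z)+\kappa\,\#(Y\triangle Z)+1\quad\text{for all finite }Z\subset\Lambda .$$
For such a set put $w=(R/b)(1-u_Y)$.

**Lemma 4.** If $Y$ is $\kappa$-minimal, then $|Dw|\le C$.

*Proof.* Write $u=u_Y$ and let $x\in Y$. Replacing $u(x)$ by the average over its neighbours gives
$$\frac{(\Delta u(x))^2}{2d}\le\operatorname{Cap}(Y)-\operatorname{Cap}(Y\setminus\{x\})\le CR^{-2},$$
by $\kappa$-minimality and Lemma 3. Since $u\le1$, the differences of $u$ are $O(1/R)$ on all edges touching $Y$.

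In the relative case, take a unit vector $\nu$ and put $l(x)=L+2-x\cdot\nu$ and $\lambda=\max_Y1/l$. The maximum principle gives $u\le\lambda l$ on $\Lambda$ and its neighbours. A point of $Y$ where equality holds has a neighbour at which $l$ is smaller by at least $d^{-1/2}$. Hence $\lambda\le C/R$. Taking $\nu=x/|x|$, we get $u(x)\le C/R$ at every $x\in\Lambda$ adjacent to $\Lambda^c$.

The maximum principle for $D_ju$ now gives the bound on all edges. ∎

As in [1, 3], let $\mathcal I$ denote affine interpolation on the Kuhn triangulation. It satisfies $\int\nabla\mathcal If\cdot\nabla\mathcal Ig=E(f,g)$. Define
$$v_0(x)=\frac{(1-|x|^{2-d})_+}{d-2},\qquad v(x)=\begin{cases}\varepsilon\,\mathcal Iw(x/\varepsilon),&|x|<S,\\ v_0(x),&|x|\ge S.\end{cases}$$
For finite $S$, both expressions equal $1/b$ on $\partial B_S$. So $v$ is $C$-Lipschitz. Put
$$\Omega=\{v=0\},\quad O=\{v>0\},\quad Y^\square=\varepsilon(Y+[0,1)^d),\quad \beta=\varepsilon+\mathcal D(Y)/N,$$
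and assume that $\beta$ is small. Lemma 3 gives
$$\int|\nabla v|^2\le\int|\nabla v_0|^2+C\beta.\tag{2.2}$$

Use truncations of $1-(d-2)v$ as test functions in the isocapacitary inequality. For $0\le t\le c$ this gives
$$|\{v\le t\}|\le\omega_d+C(\beta+t),\qquad \#\{x\notin Y:w(x)\le tR\}\le CR^d(\beta+t).\tag{2.3}$$
The second bound follows from the first, the Lipschitz bound, and $|Y^\square|=\omega_d$. Since $w\le C$ at the neighbours of $Y$, we obtain
$$P(Y)\le C\beta R^d,\qquad |\Omega\triangle Y^\square|\le C\beta.\tag{2.4}$$
By (1.1), applied to a dilate of the interior of $\Omega$, there is $z$ with
$$|\Omega\triangle B_1(z)|\le C\beta^{1/2}.\tag{2.5}$$

## 3. Stability of the gradient

Take any $z$ satisfying (2.5) as the origin, and centre $v_0$ there. Write $B=B_1$ and $\hat x=x/|x|$. Let $p=x$ in $B$ and $p=x/|x|^d$ outside $B$. Set
$$\sigma=1_\Omega-1_B,\qquad f=v-v_0,\qquad F=\nabla v-1_O\,p .$$
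Then $F=0$ a.e. on $\Omega$, $\nabla f=F-\sigma p$, and $-\sigma f=|\sigma f|$.

The next estimate is analogous to the strong isoperimetric inequality of Fusco and Julin [7].

**Proposition 5.** As $\beta\to0$ we have, uniformly in $Y$, $\|f\|_\infty=o(1)$ and $\Omega\subset B_{1+o(1)}$. Moreover
$$\int|F|^2+\int\frac{f^2}{|x|^2}+\int|\sigma|\big(|f|+\big||x|-1\big|\big)\le C\beta.\tag{3.1}$$

*Proof.* Expand $|F|^2$, subtract the corresponding identity for $v_0$, and use $\operatorname{div}p=d\,1_B$. This gives
$$\int|F|^2=\int\big(|\nabla v|^2-|\nabla v_0|^2\big)+2d\int_Bf+\int\sigma(1-|p|^2)-\int\sigma .$$
On $\Omega\setminus B$ we have $1-|p|^2\le C|f|$. Hence
$$K:=\int|F|^2+\int_{B\setminus\Omega}(1-|x|^2)\le C\beta+CJ,\qquad\text{where } J:=\int|\sigma f|.\tag{3.2}$$
By (2.5), $J\le C\beta^{1/2}$, so $\|\nabla f\|_2=o(1)$. The Sobolev inequality and the Lipschitz bound give $\|f\|_\infty=o(1)$. Therefore $\Omega\subset B_s$ for some $s>1$ with $s=1+o(1)$.

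Let $j\ge d$ satisfy $s^{j+2}\le2$. Since $f\nabla f=fF+|\sigma f|p$, the divergence theorem gives
$$\frac{s^{j+1}}2\int_{\partial B_s}f^2=\int_{B_s}|x|^j\Big(\frac{j+d}2f^2+f\,x\cdot F+|\sigma f|\,x\cdot p\Big).$$
We have $|x|^jx\cdot p\ge1-(j+2)(1-|x|)_+$. By Young's inequality,
$$J\le\int_{\partial B_s}f^2+\Big(\frac1j+(j+2)\|f\|_\infty\Big)K.$$
If $j\to\infty$ slowly enough, the coefficient of $K$ is $o(1)$.

Outside $B_s$ we have $\nabla f=F$. By compactness of the trace operator, for every $\eta>0$,
$$\int_{\partial B_s}f^2\le\eta K+C_\eta\Big(\int_{\partial B_s}|f|\Big)^2 .$$
Also, since $|B_s\setminus\Omega|=o(1)$,
$$\int_{\partial B_s}|f|\le C\int_{B_s}|\nabla f|+C\int_B|f|\le C\beta^{1/2}+o(1)K^{1/2}.$$
Fix $\eta$ small and insert these bounds in (3.2). We get $K+J\le C\beta$.

On $\Omega\setminus B$ we have $|x|-1\le C|f|$, so the third term of (3.1) is bounded. For the second term, apply Cauchy–Schwarz to
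$$(d-2)\int \frac{f^2}{|x|^2}=-2\int \frac{f\nabla f\cdot x}{|x|^2}\le-2\int \frac{fF\cdot x}{|x|^2}.\qquad∎$$

**Choice of centre.** In the relative case, $v=v_0$ outside $B_S$ in the original coordinates. The second term of (3.1) then forces $|z|\le C\beta^{1/2}$. So $z=0$ satisfies (2.5), and we always use it in that case.

In the absolute case $\Omega\subset B_2(z)$, so the barycentre of $\Omega$ also satisfies (2.5). If $Y$ is centred, this barycentre is $O(\beta)$, and $z=0$ is again allowed.

## 4. Inner variations on the lattice

From now on $Y$ is $\kappa$-minimal and $\mathcal D(Y)\le N^{1-1/d}$, so that $\beta\le C\varepsilon$. A lattice point $x$ corresponds to the continuum point $\varepsilon x-z$.

Fix radii $1<s_1<s_2<s_3<s_4<2$, with $S-s_4$ bounded below by a positive constant. Let $\mathbb B$ be the set of lattice points corresponding to $B_{s_4}$. Put
$$\delta(x)=1+\operatorname{dist}(x,Y),\qquad k(x)=\frac{1_{\{\operatorname{dist}(x,Y^c)\le C_0\}}}{1+w(x)},$$
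where $C_0$ is a large constant. Lemma 4 gives $\delta\ge c(1+w)$. By (2.3) and (2.4), $\sum_{\mathbb B}k\le CR^{d-1}\ell$.

For $e\in\{\pm e_1,\dots,\pm e_d\}$ put $w_e=w(\cdot+e)-w$. For $\psi$ supported in $\mathbb B$ define the linear functionals
$$M_e(\psi)=\sum\psi\,(1_{Y-e}-1_Y),\qquad \mathcal L_e(\psi)=E(2w+w_e,\psi w_e)-M_e(\psi).$$

**Lemma 6.** For $A\subset\mathbb B$, the set $Y_A=(Y\setminus A)\cup((Y-e)\cap A)$ has $n+M_e(1_A)$ points, and
$$(R/b)^2\big(\operatorname{Cap}(Y_A)-\operatorname{Cap}(Y)\big)-M_e(1_A)\le\mathcal L_e(1_A)+C\sum k_e|D1_A|,\tag{4.1}$$
where
$$k_e(x)=\delta(x)^{-d-1}\sum_{|y-x|\le\delta(x)/100+C}w_e(y)^2\le Ck(x).$$

*Proof.* Let $\phi$ be a smooth probability density supported in $B_1$. With $c_1>0$ small, set
$$t(x)=c_1(\operatorname{dist}(x,Y)-1)_+,\qquad \eta(x)=\int(\mathcal I1_A)(x+t(x)y)\,\phi(y)\,dy .$$
Then $\eta=1_A$ on $Y\cup(Y-e)$, and $\eta$ has finite support, at distance at least $cR$ from $\Lambda^c$. The function $w+\eta w_e$ vanishes on $Y_A$. Therefore $(R/b)^2\operatorname{Cap}(Y_A)\le E(w+\eta w_e)$.

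We use the following identity, in which the sum runs over edges:
$$E(\eta g)=E(g,\eta^2g)+\sum_{xy}g(x)g(y)(\eta(x)-\eta(y))^2.\tag{4.2}$$
The function $w_e$ is harmonic wherever $\eta\ne1_A$. Hence $E(w_e,\eta^2w_e)=E(w_e,1_Aw_e)$. In the same way, $E(w,\eta w_e)=E(w,1_Aw_e)$. It follows that
$$E(w+\eta w_e)-E(w)=E(2w+w_e,1_Aw_e)+\sum_{xy}w_e(x)w_e(y)(\eta(x)-\eta(y))^2.$$

On each edge $xy$ we have the two bounds
$$|\eta(x)-\eta(y)|\le\frac C{\delta(x)},\qquad |\eta(x)-\eta(y)|\le \frac{C}{\delta(x)^{d}}\sum_{|x'-x|\le c_1\delta(x)+C}|D1_A(x')|.$$
They are immediate when $\delta(x)$ is bounded. Otherwise they follow by differentiating the kernel and $\mathcal I1_A$, respectively. Multiply the two bounds and exchange the sums, using $\delta(x')\asymp\delta(x)$. This gives (4.1). ∎

Define the stress tensor and a weighted norm by
$$T=(|\nabla v|^2+1_O)I-2\nabla v\otimes\nabla v,\qquad [\Psi]=\|\nabla\Psi\|_\infty+\int_O\frac{|\nabla\Psi|}{\varepsilon+v}.$$
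For Lipschitz $\Psi$ supported in $\overline B_{s_3}$, (2.3) gives $[\Psi]\le C\ell\|\nabla\Psi\|_\infty$.

**Lemma 7.** For such $\Psi$, let $\psi(x)$ be its mean over the cube $\varepsilon(x+[0,1]^d)-z$. Then
$$\sum k|D\psi|+\Big|\mathcal L_e(\psi)+R^{d-1}\int Te\cdot\nabla\Psi\Big|\le CR^{d-2}[\Psi].$$

*Proof.* Write $\bar g^{\,j}=\frac12(g+g(\cdot+e_j))$. The product rule and summation by parts give
$$\begin{aligned}\mathcal L_e(\psi)={}&\sum_{x,j}\Big[\big(\bar\psi^{\,j}(x-e)-\bar\psi^{\,j}(x)\big)(D_jw)^2+\overline{w_e}^{\,j}\,D_j(2w+w_e)\,D_j\psi\Big]\\&+\sum_{x\notin Y}\big(\psi(x-e)-\psi(x)\big).\end{aligned}\tag{4.3}$$
Each difference of $\psi$ is $\varepsilon$ times an average of the corresponding derivative of $\Psi$. In lattice units, the averaging kernel is nonnegative, has bounded support, and its integer translates sum to $1$.

In the coefficients of (4.3), replace the differences of $w$ and the indicator $1_{Y^c}$ by the derivatives of $v$ and by $1_O$, evaluated at the integration point. The result is exactly $-R^{d-1}\int Te\cdot\nabla\Psi$.

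This replacement changes each coefficient by $O(k(x))$. Indeed, the gradient estimate for the bounded harmonic functions $D_jw$ gives $|D_iD_jw|\le C/\delta$ near $\mathbb B$. These second differences vanish deep inside $Y$. The two indicators can disagree only where $k\ge c$.

Finally, $k(x)\le C\varepsilon/(\varepsilon+v)$ at the integration points. The part of $\Omega$ that is involved when $k\neq0$ has measure $O(\varepsilon)$, by (2.4). This proves both bounds. ∎

## 5. The linearized equation

For Lipschitz $\varphi$ supported in $\{\frac12\le|x|\le s_3\}$, set
$$\xi_\varphi=\varphi\,|x|^{d-2}x,\qquad \mathcal B(\varphi)=\int F\cdot\nabla\varphi+(d-1)\int\sigma\varphi .$$

**Lemma 8.** $\int T:\nabla\xi_\varphi=-2\mathcal B(\varphi)+O(\varepsilon\|\nabla\varphi\|_\infty)$.

*Proof.* Put $q=x/|x|^d$, so that $\xi=\xi_\varphi=\varphi q/|q|^2$. Let $G=\nabla v-1_Oq$. On the support of $\varphi$ we have $|G-F|\le C|\sigma|\,||x|-1|$. Expand $T=1_OT_0+T_1+O(|G|^2)$, where
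$$T_0=(|q|^2+1)I-2q\otimes q,\qquad T_1=2(q\cdot G)I-2q\otimes G-2G\otimes q.$$
Since $q$ is curl-free and divergence-free, $\operatorname{div}T_0=0$ and $T_1:\nabla\xi=-2G\cdot\nabla\varphi$. The field $T_0\xi=(1-|q|^2)\xi$ vanishes on $\partial B$, so
$$\int_OT_0:\nabla\xi=-\int\sigma\operatorname{div}\big((1-|q|^2)\xi\big).$$
The last divergence equals $2(d-1)\varphi+O(||x|-1|\,\|\nabla\varphi\|_\infty)$. All error terms are controlled by (3.1). ∎

**Lemma 9.** Let $\Theta$ be $C^2$ on $\overline B_S$, vanish on $B_{s_1}$ and on $\partial B_S$, and satisfy $|\nabla^j\Theta|\le C|x|^{2-d-j}$ for $j\le2$. Then $\int_{B_S}\nabla f\cdot\nabla\Theta=O(\varepsilon)$.

*Proof.* We have $\int_{B_S}\nabla v_0\cdot\nabla\Theta=0$. Let $\Theta_\varepsilon$ be the rescaled Kuhn interpolant of the values of $\Theta$ on $\Lambda$, extended by zero. Since $w$ is harmonic in $\Lambda\setminus Y$, we have $\int\nabla v\cdot\nabla\Theta_\varepsilon=0$. Finally, $\nabla(\Theta-\Theta_\varepsilon)$ is $O(\varepsilon)$ in $L^2$ if $S=\infty$, and in $L^1$ if $S<\infty$. ∎

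Fix smooth radial cutoffs $\chi_0,\chi_1$ with values in $[0,1]$. The function $\chi_0$ is $0$ on $B_{1/2}$ and $1$ outside $B_{3/4}$. The function $\chi_1$ is $1$ on $B_{s_2}$ and $0$ outside $B_{s_3}$.

The variations of Lemma 6 change the cardinality, so we need precise control of $m$. Put $\gamma=\frac{d-2}{d-1}$ and $\mu=m-m_0$.

**Proposition 10.** If $n,n'\in\mathcal N$ and $|n-n'|\le C_1R^{d-1}$, then
$$R^2|\mu(n')-\mu(n)|\le C\ell\,|n-n'|^\gamma,$$
where $C$ also depends on $C_1$.

*Proof.* Let $Y$ be a centred minimizer with $n$ points, and take $z=0$. Put $\Phi=|x|^{2-d}-S^{2-d}$, $\varphi=\chi_0\chi_1\Phi$ and $\xi=\xi_\varphi$. We have
$$\mathcal B(\varphi)=\int\nabla f\cdot\nabla\varphi+\int\sigma\big(p\cdot\nabla\varphi+(d-1)\varphi\big).$$
By Lemma 9, the first integral is $-\int_Bf\,\Delta(\chi_0\Phi)+O(\varepsilon)=O(\varepsilon)$. In the second, $\sigma$ is multiplied by a radial Lipschitz function, so it is $O(\varepsilon)$ by (2.4) and (3.1). Lemma 8 gives $\int T:\nabla\xi=O(\varepsilon)$.

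Fix a sign $\pm$, and let $\psi_e$ be the cube means of $(\mp\xi\cdot e)_+$. Lemma 7 and summation by parts give
$$\sum_e\Big(\mathcal L_e(\psi_e)+C\sum k|D\psi_e|\Big)\le CR^{d-2}\ell,$$
$$\pm\sum_eM_e(\psi_e)=R^{d-1}\Big(\int_B\operatorname{div}\xi+o(1)\Big)\ge cR^{d-1}.$$
Redefine $\psi_e$ to be zero where $|x\cdot e|\le1$. This changes it by $O(R^{d-2})$ in the $\ell^1(\mathbb Z^d)$ norm, so both estimates persist. Since $Y$ is centred, every $A\subset\operatorname{supp}\psi_e$ now satisfies
$$0\le\pm M_e(1_A)\le\#\{\text{lines parallel to $e$ that meet }A\}.$$

Let $1\le r\le R$ be an integer. Tile $\mathbb Z^d$ by cubes $Q$ of side $r$, with a uniformly random offset. Each edge is cut with probability $1/r$. Consider the sets $A=Q\cap\{\psi_e>t\}$. Sum over $e$ and $Q$, integrate over $t>0$, and average over the offset. By linearity and the coarea formula:

* the right sides of (4.1) add up to at most $CR^{d-1}\ell/r$;
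* the numbers $|M_e(1_A)|$ add up to at least $cR^{d-1}$.

When $M_e(1_A)=0$, the right side of (4.1) is nonnegative, because $Y$ is a minimizer. Hence for some $A$, the number $M=M_e(1_A)$ satisfies $1\le\pm M\le r^{d-1}$ and the right side of (4.1) is at most $C\ell|M|/r$. By (2.1),
$$R^2\big(\mu(n+M)-\mu(n)\big)\le C\ell|M|/r .$$

Move from $n$ to $n'$ by such steps. When the remaining distance is $t$, take $r=\lfloor\min(R,t^{1/(d-1)})\rfloor$, so that no step overshoots. The total cost is at most
$$C\ell\sum_{j=1}^{|n-n'|}j^{-1/(d-1)}\le C\ell|n-n'|^\gamma.$$
Exchanging $n$ and $n'$ finishes the proof. ∎

Return to a general $Y$ as in Section 4, now with $|n-N|\le c_0N/2$. By (2.4),
$$|M_e(1_A)|\le\#(Y\triangle Y_A)\le P(Y)\le CR^{d-1}.$$
Use $\kappa$-minimality, Proposition 10 and (2.1) to bound the left side of (4.1) from below. Then integrate over $A=\{\psi>t\}$, $0<t<1$. For $0\le\psi\le1$ supported in $\mathbb B$, this gives
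$$-\mathcal L_e(\psi)\le C\sum k_e|D\psi|+C\ell\sup_{t>0}|M_e(1_{\psi>t})|^\gamma+C(\kappa R^{d-1}+1).\tag{5.1}$$
Apply (5.1) to the cube means of $(\pm\xi_\varphi\cdot e)_+/\|\xi_\varphi\|_\infty$ and sum over $e$. Lemmas 7 and 8 give the approximate Euler–Lagrange equation
$$|\mathcal B(\varphi)|\le C\varepsilon[\varphi]+C(\varepsilon\ell+\kappa)\|\varphi\|_\infty.\tag{5.2}$$

## 6. Duality and the proof of Theorem 1

In the absolute case we now take the barycentre of $\Omega$ as the centre.

**Proposition 11.** If $g:\partial B\to[-1,1]$ is $C\varepsilon^{-2}$-Lipschitz, then
$$\Big|\int\sigma(x)g(\hat x)\,dx\Big|\le C(\varepsilon\ell+\kappa).$$

*Proof.* By convolution with nonnegative zonal polynomial kernels and passage to the limit, we may assume that $g=\sum g_l$ is a finite sum of spherical harmonics.

We have $\int\sigma=O(\varepsilon)$. In the absolute case we also have $\int\sigma\hat x=\int\sigma(\hat x-x)=O(\varepsilon)$. So we may subtract $g_0$, and also $g_1$ if $S=\infty$. Afterwards $|g|\le C$.

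**Step 1: the dual problem.** Put $\tau_l=S^{2-d-2l}$ and
$$\Phi(r\nu)=-\sum_l\frac{r^{2-d-l}-\tau_lr^l}{l-1+(l+d-1)\tau_l}\,g_l(\nu).$$
This function is harmonic away from $0$ and vanishes on $\partial B_S$. On $\partial B$ it satisfies $\partial_r\Phi+(d-1)\Phi=g$.

The denominators are at least $cl$. Hence $|\nabla^j\Phi|\le C|x|^{2-d-j}$ for $s_1\le|x|\le S$ and $j\le2$. We also have, for $1\le r\le s_3$,
$$\|\nabla\Phi(r\,\cdot)\|_{L^2(\partial B)}\le C,\qquad|\Phi(r\nu)|\le C,\qquad|\nabla\Phi(r\nu)|\le C\ell.\tag{6.1}$$
The first bound follows from the series. For the others, let $H=x\cdot\nabla\Phi+(d-1)\Phi$. It is harmonic in $B_{s_2}\setminus \overline B$, and its boundary values are bounded and $C\varepsilon^{-2}$-Lipschitz. The maximum principle, the boundary $C^{1/2}$ estimate and interior estimates give, for $1<r\le s_1$,
$$|H|\le C,\qquad |\nabla H|\le C\min\{(r-1)^{-1},\ \varepsilon^{-2}(r-1)^{-1/2}\}.$$
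Now integrate $\partial_r(r^{d-1}\Phi)=r^{d-2}H$ and $\partial_r(r^d\nabla\Phi)=r^{d-1}\nabla H$ inward from $s_1$.

**Step 2: adapting $\Phi$ to $\Omega$.** We use a hodograph change of variables. Let $\zeta$ be a radial cutoff equal to $1$ on $B_{s_1}$ and $0$ outside $B_{s_2}$. Regard $v_0$ as an increasing function on $[1,\infty)$, and define $\rho\ge1$, $y$ and $\varphi$ by
$$v_0(\rho(x))=v_0(x)+\zeta(x)f(x),\qquad y(x)=\rho(x)\hat x,\qquad\varphi=\chi_0\chi_1\,\Phi\circ y .$$
On $\{|x|\ge\frac12\}$ the map $y$ is $C$-Lipschitz. It equals $\hat x$ on $\Omega$, and $x$ outside $B_{s_2}$.

On $O$ we have
$$\nabla\rho=\rho^{d-1}(p+\zeta F+f\nabla\zeta),\qquad |\rho-|x||\le C|f|+|\sigma|\,||x|-1|.$$
Therefore (3.1) gives
$$\int_{O\setminus B_{1/2}}|\nabla y-I|^2\le C\varepsilon.\tag{6.2}$$

We claim that $\|\varphi\|_\infty\le C$ and $[\varphi]\le C\ell$. By (6.1), only the integral in $[\varphi]$ needs an argument. Let
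$$K(t,\nu)=\frac{1+|\nabla\Phi(t\nu)|}{\varepsilon+t-1}\le \frac{C\ell}\varepsilon .$$
Since $\rho-1\le Cv$ on $B_{s_3}$, the integrand in $[\varphi]$ is at most $C1_OK(\rho,\hat x)$. Almost everywhere,
$$1_O\le2\partial_r\rho+1_O(\partial_r\rho-1)^2.$$
By the chain rule along rays, the first term contributes at most $C\int_{\partial B}\int_1^{s_3}K\,dt\,d\nu$. This is $O(\ell)$ by the $L^2$ bound in (6.1). The second term contributes $O(\ell)$ by (6.2). This proves the claim.

**Step 3: evaluating $\mathcal B(\varphi)$.** By the Piola identity, the field
$$Z=\operatorname{adj}(\nabla y)\,(\nabla\Phi)(y)$$
is divergence-free in $\{\frac12<|x|<S\}$. It has three further properties.

* On $O$, $|Z-\nabla(\Phi\circ y)|\le C\ell|\nabla y-I|$.
* Almost everywhere on $\Omega$, it equals $Z_0=\partial_r\Phi(\hat x)\,x/|x|^d$.
* Both $Z$ and $Z_0$ have zero flux through almost every sphere $\partial B_r$, because $g_0=0$ and $Z=\nabla\Phi$ outside $B_{s_2}$.

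Apply Lemma 9 to $(1-\chi_1)\Phi$. Then use (6.2) and (3.1), which in particular gives $|B_{3/4}\setminus\Omega|\le C\varepsilon$. We obtain
$$\int F\cdot\nabla\varphi=\int_{B_S}\chi_0F\cdot Z+O(\varepsilon\ell).$$
Substitute $F=\nabla f+\sigma p$. First,
$$\int_{B_S}\chi_0\nabla f\cdot Z=-\int f\,\nabla\chi_0\cdot Z=O(\varepsilon\ell).$$
Next, by the last two properties of $Z$,
$$\int\chi_0\sigma\,p\cdot(Z-Z_0)=-\int_B\chi_0\,p\cdot(Z-Z_0)=0.$$
Finally, (3.1) and (6.1) give
$$\int\chi_0\sigma\,p\cdot Z_0=\int\sigma\,\partial_r\Phi(\hat x)+O(\varepsilon\ell),\qquad\int\sigma\varphi=\int\sigma\,\Phi(\hat x)+O(\varepsilon\ell).$$
Thus $\mathcal B(\varphi)=\int\sigma g(\hat x)+O(\varepsilon\ell)$, and (5.2) completes the proof. ∎

**Corollary 12.** $|\Omega\triangle B|\le C(\varepsilon\ell+\kappa)$.

*Proof.* Let $h(\nu)=\int_0^\infty\sigma(r\nu)r^{d-1}dr$. Define $\tilde h$ in the same way, with $(1-v/\varepsilon)_+$ in place of $1_\Omega$. Then $\tilde h$ is $C/\varepsilon$-Lipschitz, and $\|h-\tilde h\|_1\le C\varepsilon$ by (2.3) and (2.4). Proposition 11, with $g=\max(-1,\min(1,\tilde h/\varepsilon))$, gives $\|h\|_1\le C(\varepsilon\ell+\kappa)$.

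Cancellation in $h(\nu)$ can occur only if the ray contains a point $r_1\nu\in\Omega\setminus B$. On almost every such ray,
$$0\ge v(r_1\nu)-v(\nu/2)=\int_{1/2}^{r_1}1_O\,(F\cdot\nu+|p|)\,dr .$$
Here $|p|\ge c$, so Cauchy–Schwarz gives $\int_{1/2}^{r_1}1_O\,dr\le C\int_{1/2}^{r_1}|F|^2dr$. Consequently
$$\int|\sigma|\le\|h\|_1+C\int|F|^2+2|B_{1/2}\setminus\Omega|\le C(\varepsilon\ell+\kappa).\qquad∎$$

**Proof of Theorem 1.** We may assume that $\alpha=\alpha(X)$ is small. Put $\kappa=\alpha^{1/2}$. We use a selection argument in the spirit of Ekeland's principle and of [8].

If $\alpha=0$, take $Y=X$. Otherwise choose $Y$ so that $\mathcal D(Y)+\kappa\#(Y\triangle X)$ is within $1$ of its infimum and is at most $\mathcal D(X)=\alpha N$. Then $Y$ is $\kappa$-minimal, $\mathcal D(Y)\le\alpha N$, and $\#(X\triangle Y)\le\kappa N$.

Use (2.5) if $\alpha\ge N^{-1/d}$, and Corollary 12 otherwise. In both cases
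$$|\Omega\triangle B_1(z)|\le C(\kappa+\varepsilon\ell),$$
with $z=0$ in the relative case. By (2.4), $Y$ differs from $B_R(Rz)\cap\mathbb Z^d$ in at most $CN(\kappa+\varepsilon\ell)$ points. Changing the radius to $r_N$ and moving the centre to a nearest lattice point costs at most $CN(\kappa+\varepsilon)$ more. ∎

## 7. Proof of Theorem 2

Let $Y=X$ be a minimizer, so that $\kappa=0$ and $R=r_N$. Write $\mathbf B=\mathbf B(x^*)$ and
$$\theta=\ell^{-2},\qquad r=\theta R,\qquad\lambda=\log(1/\theta).$$
Note that $1/R$ is smaller than any fixed power of $\theta$. Suppose that the conclusion fails, that is,
$$\#(X\triangle\mathbf B)\le\Upsilon:=\theta^3r^{d-1}.$$
Then $z=\varepsilon x^*$ satisfies (2.5), so (5.1) applies. We work in lattice units with origin at $x^*$, and write $x=(x',x_d)$ and $\mathbf n=x'/|x'|$.

Let $\psi_0:\mathbb R^{d-1}\to[0,1]$ be the sum of two translates of one nonzero, smooth, radially nonincreasing bump of radius $\frac12$, centred at $e_1$ and at $3e_2-e_1$. We have $\mathbf n_1\ge\sqrt3/2$ on the first bump and $|\mathbf n_1|\le3/5$ on the second. Hence
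$$c_*:=\int\psi_0\,\mathbf n_1\,dx'>0.$$
Let $\chi:\mathbb R\to[0,1]$ be smooth, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Set
$$\psi(x)=\psi_0(x'/r)\,\chi\big((x_d-R)/r\big).$$
We shall prove
$$\mathcal L_{e_1}(\psi)\ge-C\theta r^{d-2},\tag{7.1}$$
$$\mathcal L_{e_1}(\psi)=-\Big(\frac{(d-2)c_*}{\pi}\lambda+O(\lambda^{1/2})\Big)\theta r^{d-2}.\tag{7.2}$$
These contradict each other for large $N$, since $\lambda\to\infty$.

Let $\mathcal C\subset\mathcal C'$ be the neighbourhoods of $\operatorname{supp}\psi$ of widths $r/8$ and $r/4$. Let $\mathcal O=\{|x|\ge R\}$.

### Step 1: comparison with the lattice ball

Put $w_{\mathbf B}=(R/b)(1-u_{\mathbf B})$ and $V=\frac R{d-2}(1-(R/|x|)^{d-2})$. Compare $w_{\mathbf B}$ with an affine function of the lattice Green function, using the maximum principle. This gives $|w_{\mathbf B}-V_+|\le C$ on $\Lambda$ and its neighbours. In particular $|Dw_{\mathbf B}|\le C$. We claim that
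$$E(w-w_{\mathbf B})\le C\Upsilon,\qquad\sum_{\mathcal C}|w-V_+|\le Cr^d.\tag{7.3}$$

Summation by parts gives
$$E(w-w_{\mathbf B})=E(w)-E(w_{\mathbf B})+2\sum_{\mathbf B}w\,\Delta w_{\mathbf B}.$$
By minimality and Lemma 3, $E(w)-E(w_{\mathbf B})\le C\Upsilon$. In the sum, only inner boundary points $x$ of $\mathbf B$ contribute. The line through $x$ in the direction of its largest coordinate (in absolute value) contains at least $cR$ points of $\mathbf B$. Since $|Dw|\le C$ and $w\le CR$, the value $w(x)$ is at most $C$ times the number of points of $\mathbf B\setminus X$ on that line. Each line is used boundedly often. This proves the first bound in (7.3).

For the second, let $\phi$ solve $-\Delta\phi=1_{\mathcal C}$ in $\Lambda\setminus\mathbf B$ and vanish elsewhere and at infinity. Then $0\le\phi\le CR^2$. Compare the subharmonic function $\phi+(|x|^2-R^2)/(2d)$ with $CRw_{\mathbf B}$ on $R\le|x|\le s_1R$. Since $w_{\mathbf B}\ge cR$ further out, we get $\phi\le CRw_{\mathbf B}$ everywhere.

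In $\Lambda\setminus\mathbf B$ we have $\Delta|w-w_{\mathbf B}|\ge-1_X\Delta w$. Therefore
$$\begin{aligned}\sum_{\mathcal C\setminus\mathbf B}|w-w_{\mathbf B}|&\le\sum_X\phi\,\Delta w+\sum_{\mathbf B}w\,\Delta\phi\\&\le CR\Big(\sum_Xw_{\mathbf B}\Delta w+\sum_{\mathbf B}w\,\Delta w_{\mathbf B}\Big)=CR\,E(w-w_{\mathbf B}).\end{aligned}$$
Also $\sum_{\mathbf B}w\le CR\Upsilon$, and $R\Upsilon\le r^d$. This proves (7.3).

### Step 2: the field of the terraces

On $\mathcal C'$ define
$$H(x')=\sqrt{R^2-|x'|^2},\qquad a=|\nabla H|\asymp\theta,\qquad t=x_d-H+5,$$
$$\varrho=t+\theta^{-1}\operatorname{dist}(H+x_d^*,\mathbb Z).$$
For $j\ge1$, the inequality $\operatorname{dist}(H+x^*_d,\mathbb Z)\le\theta j$ holds on at most $C\theta jr^{d-1}$ columns. Hence $\varrho^{-2}$ sums to $O(\theta r^{d-1}/j)$ on the layer $j\le t<j+1$. Summing over $\mathcal C'\cap\{t\ge1\}$ gives
$$\sum\varrho^{-2}t^{-1}\le C\theta r^{d-1},\qquad\sum\varrho^{-2}e^{-c\theta t}\le C\lambda\theta r^{d-1}.\tag{7.4}$$
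The same bounds hold for integrals.

We approximate the harmonic extension of the fractional part of $H+x_d^*$ by
$$W=\tfrac12+\operatorname{Im}G(\zeta),\qquad G(\zeta)=\tfrac1\pi\log(1-e^{2\pi i\zeta}),\qquad\zeta=H+x^*_d+iat .$$
Here $0\le W\le1$, and $\frac12+\operatorname{Im}G(s)=s$ for $0<s<1$. For $t\ge1$ and $j=1,2,3$ we have
$$|G^{(j)}(\zeta)|\le C(\theta\varrho)^{-j}e^{-c\theta t},$$
$$\nabla\zeta=a(ie_d-\mathbf n)+O(\theta^2+t/R),\qquad|\nabla^2\zeta|+|\nabla^3\zeta|\le C/R .$$
Note that $(ie_d-\mathbf n)\cdot(ie_d-\mathbf n)=0$ and $\theta\varrho\le C(1+\theta t)$. The chain rule therefore gives
$$|\nabla^jW|\le C\varrho^{-j}e^{-c\theta t},\qquad|\Delta W|\le C\varrho^{-3},$$
$$\nabla W=a\big(\operatorname{Re}G'\,e_d-\operatorname{Im}G'\,\mathbf n\big)+O(\varrho^{-2}e^{-c\theta t}).\tag{7.5}$$
By the bound on third derivatives, the estimate for $\Delta W$ also holds for the discrete Laplacian on $\mathcal O$.

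At a point of $\mathbf B\cap\mathcal C'$ adjacent to $\mathcal O$, we have
$$0<H-x_d\le1,\qquad V=x_d-H+O(\theta^2),\qquad W=H-x_d+O(1/\varrho).$$
So $V+W=O(1/\varrho)$ there. It follows that $w_*=1_{\mathcal O}(V+W)$ satisfies
$$|\Delta w_*|\le C(\varrho^{-3}+R^{-3}+\varrho^{-1}1_{t\le7})\quad\text{on }\mathcal O\cap\mathcal C'.$$
By (7.4), $\sum_{\mathcal O\cap\mathcal C'}t^2|\Delta w_*|^2\le C\theta r^{d-1}$.

The function $g=w_{\mathbf B}-w_*$ is bounded and vanishes on $\mathbf B$. Apply (4.2) with a cutoff $\eta$ that is supported in $\mathcal C'$, equals $1$ near $\mathcal C$, and has $|D\eta|\le C/r$. Hardy's inequality on columns gives $\sum_{\mathcal O}(\eta g/t)^2\le CE(\eta g)$. Hence
$$E(\eta g)\le C\big(E(\eta g)\,\theta r^{d-1}\big)^{1/2}+Cr^{d-2},$$
and so $E(\eta g)\le C\theta r^{d-1}$.

Define
$$A_j=D_jw-1_{j=d}\,1_{\mathcal O}(\cdot+e_d),\qquad\mathbf a=\nabla V-e_d .$$
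On $\mathcal C$ we have $|\mathbf a|\le C\theta$ and $|\nabla\mathbf a|\le C\theta/r$. On edges inside $\mathcal O$,
$$D_jw_*=\partial_j(V+W)+O(R^{-1}+\varrho^{-2}).$$
On edges between $\mathbf B$ and $\mathcal O$, we have $D_jw_*=1_{j=d}+O(1/\varrho)$. Together with (7.3) and the bound on $E(\eta g)$, this gives
$$\sum_{\mathcal C}\big|A-1_{\mathcal O}(\mathbf a+\nabla W)\big|^2\le C\theta r^{d-1}.\tag{7.6}$$

### Step 3: proof of (7.1)

Every point of $\operatorname{supp}\psi$ has at least $cr^d>\Upsilon$ points of $\mathbf B$ within distance $2r$. So $\delta\le3r$ there, and
$$\sum k_{e_1}|D\psi|\le\frac Cr\sum_{\mathcal C}\frac{A_1^2}{1+w}.$$
Apply Hardy's inequality on columns to $(w_{\mathbf B}-w)_+$. By (7.3), we have $w\ge w_{\mathbf B}-t/4$ at all but $O(\Upsilon)$ points of $\mathcal O\cap\mathcal C$. Where this holds, $1+w\ge ct$. By (7.4)–(7.6), the last sum is at most $C(\theta+\theta^2\ell)r^{d-1}$. Hence
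$$\sum k_{e_1}|D\psi|\le C\theta r^{d-2}.$$

To compute $M_{e_1}$, replace $X$ by $\mathbf B$ and telescope the column heights along rows. For $s>0$ this gives
$$M_{e_1}(1_{\psi>s})=\int_{\{\psi_0(\cdot/r)>s\}}\partial_1H\,dx'+O(\Upsilon+r^{d-2}).$$
We have $\partial_1H=-x_1/R+O(\theta^3)$. The domain of integration consists of two equal balls whose centres have opposite first coordinates. So $M_{e_1}(1_{\psi>s})=O(\Upsilon)$. Since $\gamma\ge\frac12$, we have $\ell\Upsilon^\gamma\le\theta r^{d-2}$. Now (5.1) gives (7.1).

### Step 4: proof of (7.2)

For a vector field $U$ on the lattice, put
$$Q(U)=\sum_{x,j}\Big[2\,\overline{U_1}^{\,j}\,\overline{U_j}^{\,1}D_j\psi-U_j^2\,D_1\bar\psi^{\,j}(x-e_1)\Big].$$
Let $\iota=1_{\mathcal O}(\cdot+e_d)$ and substitute $D_dw=A_d+\iota$ in (4.3). Outside $O(\Upsilon)$ points of $\mathcal C$, we have $\iota D_dw=D_dw$. Likewise, where $D_d\psi\ne0$, either $\iota=1$ or $w=0$ at all nearby points, with $O(\Upsilon)$ exceptions. Therefore
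$$\begin{aligned}\mathcal L_{e_1}(\psi)=Q(A)&+2\sum\Big[\overline{D_1w}^{\,d}D_d\psi-D_dw\;D_1\bar\psi^{\,d}(\cdot-e_1)\Big]\\&+\sum\Big[\iota\,D_1\bar\psi^{\,d}(\cdot-e_1)-1_{\mathcal O}D_1\psi(\cdot-e_1)\Big]+O(\Upsilon/r).\end{aligned}$$
After summation by parts, the first sum is $\sum D_d(\psi D_1w)=0$. The second telescopes along columns to $\frac12\sum_{x'}D_1[\psi_0(\cdot/r)]=0$.

It remains to compute $Q(A)$. Write $A=1_{\mathcal O}\mathbf a+\Gamma$.

*The smooth part.* By Riemann sums,
$$Q(1_{\mathcal O}\mathbf a)=\int_{\mathcal O}(2\mathbf a_1\mathbf a-|\mathbf a|^2e_1)\cdot\nabla\psi+O(\theta^2r^{d-2}).$$
The field in parentheses is divergence-free, because $\mathbf a$ is the gradient of a harmonic function. Its normal component vanishes on $\partial B_R$, where $\mathbf a=\hat x-e_d$. So the integral is zero.

*The mixed terms.* The field $\Gamma$ is bounded. Outside $O(r^{d-1})$ points of $\mathcal C$, it vanishes in $\mathbf B$ and satisfies $\Gamma_j=D_j(w-V_+)+O(1/R)$. So we may drop the factor $1_{\mathcal O}$ from $1_{\mathcal O}\mathbf a$ at a cost of $O(\theta r^{d-2})$. Up to the same error, each mixed term then has the form $\sum K\,D_j(w-V_+)$, with $K$ supported in $\mathcal C$ and $|DK|\le C\theta/r^2$. By summation by parts and (7.3), it is $O(\theta r^{d-2})$.

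*The terrace part.* By (7.4), (7.6) and Cauchy–Schwarz,
$$Q(\Gamma)=Q(1_{\mathcal O}\nabla W)+O(\lambda^{1/2}\theta r^{d-2}).$$
By (7.4) and (7.5), each of the following operations costs $O(\theta r^{d-2})$:

1. replacing the sum by an integral;
2. replacing $\nabla W$ by its main term in (7.5);
3. replacing $\psi$ by $\psi_r=\psi_0(\cdot/r)$;
4. replacing the range $\tau=at>5a$ by $\tau>\theta$.

The result is
$$\int a\Big[2\mathbf n_1(\mathbf n\cdot\nabla\psi_r)\,P_1(H+x_d^*)-\partial_1\psi_r\,P_2(H+x_d^*)\Big]dx',$$
where
$$P_1(s)=\int_\theta^\infty(\operatorname{Im}G'(s+i\tau))^2d\tau,\qquad P_2(s)=\int_\theta^\infty|G'(s+i\tau)|^2d\tau .$$
These functions are $1$-periodic and bounded by $C/\theta$. Since $G'(\zeta)=-2i\sum_{j\ge1}e^{2\pi ij\zeta}$, their means satisfy
$$2\langle P_1\rangle=\langle P_2\rangle=\sum_{j\ge1}\frac{e^{-4\pi j\theta}}{\pi j}=\frac\lambda\pi+O(1).$$
The radial derivative of $H$ is $-a$. One radial integration by parts therefore replaces $P_1$ and $P_2$ by their means, with the negligible error $O(r^{d-3}/\theta)$.

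Finally, $a=|x'|/R+O(\theta^3)$, and in $\mathbb R^{d-1}$ we have $\operatorname{div}(x_1\mathbf n-|x'|e_1)=(d-2)\mathbf n_1$. Hence, up to an error $O(\lambda^{1/2}\theta r^{d-2})$, the quantity $\mathcal L_{e_1}(\psi)$ equals
$$\frac\lambda{\pi R}\int(x_1\mathbf n-|x'|e_1)\cdot\nabla\psi_r\,dx'=-\frac{(d-2)c_*}\pi\,\lambda\,\theta r^{d-2}.$$
This is (7.2), and Theorem 2 follows. ∎
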